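\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times,hyperref}

\title[Most Contracted Pairs of Distance Regular Graphs]
{The Most Contracted Pairs in Optimal Euclidean Embeddings of
Distance Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\begin{abstract}
Vallentin gave a lower bound for the least Euclidean distortion of a
distance regular graph of diameter $n$. We determine when this bound
is tight, for every $n \geq 3$ and all sufficiently large valencies.
It fails to be tight exactly for the antipodal $\rho$-covers with
$\rho \leq n/2$, and for these the distortion is governed by the pairs
at distance $n-1$. Hence the revised form of Vallentin's conjecture,
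due to Cioab\u{a}, Gupta, Ihringer and Kurihara, has at most finitely
many exceptions of each diameter. For diameter three we prove the
original conjecture without exceptions. The main step shows that, when
the smallest eigenvalue is bounded, the Krein conditions force the
cosine sequence of the second largest eigenvalue to become convex as
the valency grows.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $(X,d)$ be a finite metric space. The \emph{least distortion}
$c_2(X,d)$ is the smallest number $D$ for which there is a map
$\varrho$ from $X$ to a Euclidean space with
\[
d(x,y) \leq \|\varrho(x) - \varrho(y)\| \leq D\, d(x,y)
\quad \text{for all } x,y \in X.
\]
A map achieving this value is an \emph{optimal embedding}. Its
\emph{most contracted pairs} are those which minimize
$\|\varrho(x) - \varrho(y)\|/d(x,y)$. For a connected graph $G$ with
its shortest path metric we write $c_2(G)$.

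Enflo \cite{enflo} found the least distortion of the cube. Linial,
London and Rabinovich \cite{llr} expressed $c_2(X,d)$ by a
semidefinite program, which Linial and Magen \cite{lm} solved for
products of cycles. Vallentin \cite{vallentin} obtained from this
program a lower bound for every distance regular graph, using the
pairs whose distance is the diameter $n$, and he conjectured that the
bound is always tight. Cioab\u{a}, Gupta, Ihringer and Kurihara
\cite{cgik} confirmed this for many families, but also found antipodal
counterexamples, whose most contracted pairs have distance $n-1$. They
split a revised conjecture into two parts. One says which eigenspace
gives an optimal embedding, and Kurihara \cite{kurihara} has recently
proved it. The other says at which distance the most contracted pairs
lie, and it is left open in \cite{kurihara}. Outside special families
this distance was only known to be larger than $n/2$.

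In this paper we determine this distance for all but finitely many
distance regular graphs of each diameter. The answer is sharper than
the conjecture, because it also says which antipodal graphs violate
the original one. We do not prove the conjecture in full: for each
$n \geq 4$ finitely many graphs remain undecided, and we have an
explicit valency threshold only for certain classes, such as bipartite
or triangle-free graphs.

Section~\ref{sec:results} contains the definitions and the results.
The principal theorem is proved in Section~\ref{sec:proof}. In
Section~\ref{sec:examples} we treat graphs of diameter three,
bipartite and triangle-free graphs, and Hamming and Johnson graphs.

\section{Statement of Results}
\label{sec:results}

Our references for distance regular graphs are \cite{bcn} and
\cite{godsil}. A connected graph $G$ of diameter $n$ is \emph{distance
regular} if, whenever $d(x,y) = i$, the numbers $c_i$, $a_i$, $b_i$ of
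neighbors of $y$ at distance $i-1$, $i$, $i+1$ from $x$ depend only on
$i$. We write $\nu$ for the number of vertices, $k_i$ for the number
of vertices at distance $i$ from a given one, and $k = k_1$ for the
valency. The graph is an \emph{antipodal $\rho$-cover} if being at
distance $0$ or $n$ is an equivalence relation with classes of size
$\rho$.

The adjacency matrix $A_i$ of the distance-$i$ relation equals
$v_i(A_1)$ for a polynomial $v_i$ of degree $i$. Let
$k = \theta_0 > \theta_1 > \ldots > \theta_n$ be the distinct
eigenvalues of $A_1$. The numbers $u_i(\theta_j) = v_i(\theta_j)/k_i$,
$0 \leq i \leq n$, form the \emph{cosine sequence} of $\theta_j$. We
abbreviate $u_i = u_i(\theta_1)$. The \emph{standard representation}
of $\theta_1$ assigns to each vertex $x$ a unit vector $\hat{x}$ so
that $\hat{x} \cdot \hat{y} = u_{d(x,y)}$. Put
\begin{equation}
C_r = r^2\, \frac{1-u_1}{1-u_r}, \qquad 1 \leq r \leq n.
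\end{equation}
We call $r$ a \emph{critical distance} if it maximizes $C_r$. The most
contracted pairs of the standard representation are exactly those at a
critical distance.

Vallentin's theorem \cite[Theorem 2.4]{vallentin} states that
\begin{equation}
\label{eq:vallentin}
c_2(G)^2 \geq n^2 \min_{1 \leq j \leq n}
\frac{1-u_1(\theta_j)}{1-u_n(\theta_j)},
\end{equation}
where a fraction with denominator zero is read as $\infty$. The best
general result so far is the following.

\begin{theorem}[{Kurihara \cite[Theorem 1.1, Corollary 1.2]{kurihara}}]
\label{th:kurihara}
For every distance regular graph the right hand side of
\eqref{eq:vallentin} equals $C_n$. The standard representation of
$\theta_1$ is optimal up to scaling, and
\[
c_2(G)^2 = \max_{1 \leq r \leq n} C_r = \max_{n/2 < r \leq n} C_r.
\]
\end{theorem}

So \eqref{eq:vallentin} is tight if and only if $n$ is critical, and
what remains of the revised conjecture is this.

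\begin{conjecture}[{\cite[Conjectures 1.5 and 1.6]{cgik}}]
\label{conj}
One of $n-1$ and $n$ is critical. If $G$ is not antipodal, then $n$ is
critical.
\end{conjecture}

Our principal theorem reads as follows.

\begin{theorem}
\label{th:main}
For every $n \geq 3$ there is a number $K(n)$ such that every distance
regular graph $G$ of diameter $n$ and valency $k \geq K(n)$ has the
following properties.
\begin{enumerate}
\item[(a)] If $G$ is an antipodal $\rho$-cover with $2\rho \leq n$,
then $n-1$ is the only critical distance, the bound
\eqref{eq:vallentin} is strict, and
\[
c_2(G)^2 = (n-1)^2\, \frac{(\rho-1)(k-\theta_1)}{(\rho-1)k+\theta_1}.
\]
\item[(b)] In every other case $n$ is the only critical distance, the
bound \eqref{eq:vallentin} is tight, and
\[
c_2(G)^2 = n^2\, \frac{k-\theta_1}{k(1-u_n)}.
\]
\end{enumerate}
In particular, Conjecture~\ref{conj} holds for all but finitely many
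graphs of each diameter.
\end{theorem}

The proof separates two cases according to the size of the smallest
eigenvalue. If it is very negative, then $\theta_1/k$ is small, and
direct estimates give explicit thresholds.

\begin{theorem}
\label{th:explicit}
Let $G$ be a distance regular graph of diameter $n \geq 3$.
\begin{enumerate}
\item[(a)] If $\theta_1 \leq k/n$, then no distance $r \leq n-2$ is
critical. The hypothesis holds whenever $\theta_n \leq -(n+1)^{n-1}$.
\item[(b)] If $\theta_1 \leq k/n^2$ and $k \geq n^4$, then $G$ has
the properties (a) and (b) of Theorem~\ref{th:main}. The hypothesis
holds whenever $\theta_n \leq -(n^2+1)^{n-1}$.
\end{enumerate}
\end{theorem}

If the smallest eigenvalue is bounded, then $\theta_1/k$ can be close
to $1$. This happens for Hamming and Johnson graphs of large diameter.
No classification of such graphs is available, and we use the
following structural result instead.

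\begin{theorem}
\label{th:convex}
Fix $n \geq 3$. Consider a sequence of distance regular graphs of
diameter $n$ in which $\theta_n$ is bounded, $k \to \infty$, and
$u_i \to z_i$ for $0 \leq i \leq n$. Then $z_n = 0$ and
\[
z_j - z_{j+1} \leq z_{j-1} - z_j \quad \text{for } 0 < j < n.
\]
In particular, $z_r \leq 1 - r/n$ for all $r$.
\end{theorem}

For diameter three, \cite{cgik} shows that
$c_2(G)^2 = \max\{C_2, C_3\}$ and decides between the two values for
antipodal graphs and some further families. In
Section~\ref{sec:examples} we show that no condition is needed.

\begin{theorem}
\label{th:three}
For every distance regular graph of diameter three the only critical
distance is $3$. Hence \eqref{eq:vallentin} is tight for all these
graphs.
\end{theorem}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

\subsection{Preliminaries}

Throughout, $n \geq 3$. We collect standard facts from
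\cite[Chapters 2--4]{bcn} and \cite[Chapter 13]{godsil}. The $b_i$ are
nonincreasing, the $c_i$ are nondecreasing, and $b_i \geq c_j$ for
$i+j \leq n$. Since $k_i b_i = k_{i+1} c_{i+1}$, it follows that
$k_l \geq k$ for $0 < l < n$. The cosine sequence of an eigenvalue
$\theta$ satisfies $u_0(\theta) = 1$, $u_1(\theta) = \theta/k$,
$|u_i(\theta)| \leq 1$ and
\begin{equation}
\label{eq:recurrence}
c_i u_{i-1}(\theta) + a_i u_i(\theta) + b_i u_{i+1}(\theta)
= \theta u_i(\theta), \qquad 0 \leq i \leq n,
\end{equation}
with $c_0 = b_n = 0$. For $\theta_1$ we have
\begin{equation}
\label{eq:monotone}
1 = u_0 > u_1 > \ldots > u_n, \qquad u_1 > 0 > u_n.
\end{equation}
Write $A_i A_j = \sum_l p^l_{ij} A_l$. Evaluating at $\theta_0$ and at
$\theta_1$ gives
\begin{equation}
\label{eq:product}
k_i k_j = \sum_{l} p^l_{ij} k_l, \qquad
u_i u_j = \sum_{l} \frac{p^l_{ij} k_l}{k_i k_j}\, u_l.
\end{equation}

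Let $f_j$ be the multiplicity of $\theta_j$. The orthogonal projection
onto its eigenspace is $E_j = (f_j/\nu) \sum_i u_i(\theta_j) A_i$, and
\begin{equation}
\label{eq:orthogonality}
\sum_{i=0}^n k_i u_i(\theta_j) u_i(\theta_l)
= \delta_{jl}\, \frac{\nu}{f_j}.
\end{equation}
The entrywise product of $E_1$ and $E_l$ is positive semidefinite.
This gives the \emph{Krein conditions}: for every $l$ there are
$q_0, \ldots, q_n \geq 0$ with sum $1$ such that
\begin{equation}
\label{eq:krein}
u_i(\theta_1) u_i(\theta_l) = \sum_{p=0}^n q_p\, u_i(\theta_p),
\qquad 0 \leq i \leq n.
\end{equation}

Besides Theorem~\ref{th:kurihara} we need two substantial results from
the literature. A distance regular graph is \emph{geometric} if it has
a family of cliques of size $1 + k/|\theta_n|$, called \emph{lines},
such that each edge lies in exactly one line.

\begin{theorem}[{Hong, Hu and Lv \cite[Corollary 1.2]{hhl}}]
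\label{th:hhl}
Every distance regular graph of diameter $n \geq 3$ satisfies
$-\theta_n < \big(1 + b_1/(\theta_1+1)\big)^{n-1}$.
\end{theorem}

\begin{theorem}[{Koolen and Bang \cite[Theorem 1.2]{kb}}]
\label{th:kb}
For fixed integers $M \geq 2$ and $n \geq 3$, only finitely many
distance regular graphs of diameter $n$ with $\theta_n \geq -M$ are
not geometric.
\end{theorem}

The statement in \cite{kb} assumes that the complement is connected,
which is automatic for $n \geq 3$.

\subsection{Proof of Theorem~\ref{th:explicit}}

If $\theta_1 > k/t$ for some $t > 0$, then $b_1/(\theta_1+1) < t$, and
Theorem~\ref{th:hhl} gives $-\theta_n < (t+1)^{n-1}$. Taking $t = n$
and $t = n^2$, and using $k \geq -\theta_n$ and $(n^2+1)^{n-1} > n^4$,
we obtain the last sentences of (a) and (b).

Put $\varepsilon = u_1 = \theta_1/k$. By \eqref{eq:recurrence} and
\eqref{eq:monotone} we have
$\theta_1 u_n = c_n u_{n-1} + a_n u_n \leq k u_{n-1}$. Hence
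$u_{n-1} \geq \varepsilon u_n \geq -\varepsilon$, and so
\begin{equation}
\label{eq:small}
|u_r| \leq \varepsilon \quad \text{for } 0 < r < n.
\end{equation}
If $\varepsilon \leq 1/n$ and $r \leq n-2$, then
\[
\frac{C_r}{C_{n-1}} \leq \frac{(n-2)^2}{(n-1)^2} \cdot
\frac{1+\varepsilon}{1-\varepsilon}
\leq \frac{(n-2)^2(n+1)}{(n-1)^3} < 1.
\]
This proves (a). For (b) let $\varepsilon \leq 1/n^2$ and
$k \geq n^4$. It remains to compare $C_{n-1}$ with $C_n$.

Suppose that $G$ is not antipodal. Then $p^l_{nn} > 0$ for some
$0 < l < n$, so $k_n^2 \geq k_l \geq k \geq n^4$ by
\eqref{eq:product}. In the expansion \eqref{eq:product} of $u_n^2$ the
coefficient of $u_0$ is $1/k_n$, and all other $u_l$ are at most
$\varepsilon$. Therefore $u_n^2 \leq 1/k_n + \varepsilon \leq 2/n^2$.
With \eqref{eq:small} we get
\[
\frac{C_n}{C_{n-1}} \geq \frac{n^2}{(n-1)^2} \cdot
\frac{1-1/n^2}{1+\sqrt{2}/n}
= \frac{1+2/(n-1)}{1+\sqrt{2}/n} > 1.
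\]

Suppose that $G$ is an antipodal $\rho$-cover. Here we follow the
computation in \cite[Section 3.2]{cgik}. The matrix $A_n$ has the
eigenvalues $\rho-1$ and $-1$, and $a_n = 0$. Hence
\begin{equation}
\label{eq:antipodal}
u_n = -\frac{1}{\rho-1}, \qquad u_{n-1} = -\frac{\varepsilon}{\rho-1}.
\end{equation}
It follows that $C_{n-1} - C_n$ has the same sign as
\[
(n-1)^2 \rho - n^2(\rho-1+\varepsilon)
= n^2 - \rho(2n-1) - n^2\varepsilon.
\]
For $2\rho \leq n$ this is at least $n/2 - 1 > 0$. For
$2\rho \geq n+1$ it is less than $(1-n)/2 < 0$. So the critical
distance is as claimed. The formulas for $c_2(G)^2$ and the statements
about \eqref{eq:vallentin} now follow from Theorem~\ref{th:kurihara}
and \eqref{eq:antipodal}. \qed

\subsection{Geometric graphs}

The parameters $\tau_i$ and $\psi_i$ in the next lemma are well known,
see \cite{bhk} and \cite[Lemma 4.1]{kb}. We include the short proof
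because we need the additional statements (b) and (c).

\begin{lemma}
\label{lem:geometric}
Let $G$ be geometric with $\theta_n = -m$, and put $s = k/m$.
\begin{enumerate}
\item[(a)] The number $m$ is an integer, and there are integers
$\tau_0, \ldots, \tau_n$ and $\psi_0, \ldots, \psi_{n-1}$ with
\[
b_i = (m-\tau_i)(s+1-\psi_i), \qquad c_{i+1} = \tau_{i+1}\psi_i,
\qquad 0 \leq i < n.
\]
Here $1 \leq \psi_i \leq s$, $\tau_0 = 0$, $\tau_1 = 1$, $\tau_n = m$,
and $1 \leq \tau_i \leq m-1$ for $0 < i < n$.
\item[(b)] We have
$v_i(\theta_n) = (-1)^i \prod_{l=0}^{i-1} (m-\tau_l)/\tau_{l+1}$.
\item[(c)] We have $f_j \geq s$ for all $j \geq 1$, and
$f_n \geq \nu\,(1 - m/(s+1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every line has $s+1$ vertices, so every vertex lies on $m$ lines. The
vertex-line incidence matrix $N$ satisfies $NN^t = A_1 + mI$, and so
$E_n N = 0$. With $w_i = u_i(\theta_n)$ this says that
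$\sum_{y \in L} w_{d(x,y)} = 0$ for every vertex $x$ and every line
$L$. Thus, if $L$ has $\psi$ vertices at distance $i < n$ from $x$ and
the others at distance $i+1$, then
\begin{equation}
\label{eq:line}
\psi w_i + (s+1-\psi) w_{i+1} = 0.
\end{equation}
For every $i < n$ there is a line on which both distances occur. By
induction, starting from $w_0 = 1$, the $w_i$ are nonzero and
alternate in sign. Hence no line has all its vertices at the same
distance from $x$, and \eqref{eq:line} determines $\psi = \psi_i$.

Let $d(x,y) = i$, and let $\tau_i$ be the number of lines through $y$
at distance $i-1$ from $x$. Each of them contributes $\psi_{i-1}$ to
$c_i$, and each of the other $m-\tau_i$ lines contributes $s+1-\psi_i$
to $b_i$. No line has distance $n$ from $x$, so $\tau_n = m$. The
remaining claims in (a) follow from $c_1 = 1$ and from
$b_i, c_{i+1} > 0$ for $i < n$.

By (a) and \eqref{eq:line},
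\[
\frac{k_{i+1}w_{i+1}}{k_i w_i}
= -\frac{b_i}{c_{i+1}} \cdot \frac{\psi_i}{s+1-\psi_i}
= -\frac{m-\tau_i}{\tau_{i+1}},
\]
which gives (b).

For $j \geq 1$ the principal submatrix of $(\nu/f_j)E_j$ indexed by a
line is $(1-\theta_j/k)I + (\theta_j/k)J$, where $J$ is the all-ones
matrix. Its rank is at least $s$, so $f_j \geq s$. Finally
$f_n = \nu - \operatorname{rank} N$, and there are $\nu m/(s+1)$
lines.
\end{proof}

\subsection{Proof of Theorem~\ref{th:convex}}

We may pass to subsequences freely. By Theorem~\ref{th:kb} we may
assume that all graphs are geometric, and that $m$ and all $\tau_i$
are constant along the sequence. Then $s \to \infty$. By
Lemma~\ref{lem:geometric}(b) the numbers $V_i = v_i(\theta_n)$ are
constant as well. We may also assume that
\[
\frac{\psi_i}{s} \to \sigma_i, \quad
\frac{a_i}{k} \to \alpha_i, \quad
\frac{b_i}{k} \to \beta_i, \quad
\frac{c_i}{k} \to \gamma_i, \quad
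u_i(\theta_j) \to \varphi_j(i).
\]
So $z_i = \varphi_1(i)$ and $\alpha_i + \beta_i + \gamma_i = 1$. The
$\beta_i$ are nonincreasing with $\beta_0 = 1$, and the $\gamma_i$ are
nondecreasing with $\gamma_1 = 0$. By Lemma~\ref{lem:geometric}(a),
\begin{equation}
\label{eq:limitarray}
\beta_i = \Big(1 - \frac{\tau_i}{m}\Big)(1-\sigma_i), \qquad
\gamma_{i+1} = \frac{\tau_{i+1}}{m}\,\sigma_i, \qquad 0 \leq i < n.
\end{equation}
Put $\mu_j = 1 - \lim \theta_j/k$, so that
$0 = \mu_0 \leq \mu_1 \leq \ldots \leq \mu_n = 1$. From
\eqref{eq:recurrence} we obtain
\begin{equation}
\label{eq:limitrecurrence}
\gamma_i \varphi_j(i-1) + \alpha_i \varphi_j(i) + \beta_i \varphi_j(i+1)
= (1-\mu_j)\varphi_j(i).
\end{equation}
Let $T$ be the tridiagonal matrix of order $n+1$ with rows
$(\gamma_i, \alpha_i, \beta_i)$. By continuity of the characteristic
polynomial, its eigenvalues, counted with algebraic multiplicity, are
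$1-\mu_0, \ldots, 1-\mu_n$.

Let $e \geq 1$ be the largest index with $\gamma_e = 0$. For $i < e$
we have $\sigma_i = 0$ by \eqref{eq:limitarray}, and hence
\begin{equation}
\label{eq:beta}
\beta_i = 1 - \tau_i/m \geq 1/m, \qquad 0 \leq i < e.
\end{equation}

\medskip
\noindent\emph{Step 1: The limits of the cosine sequences.}
For $i < e$ the ratio $k_i/k_{i+1} = c_{i+1}/b_i$ is bounded because
$\beta_i > 0$. For $e \leq i < n$ its reciprocal is bounded because
$\gamma_{i+1} > 0$. So $\nu/k_e$ is bounded. By
\eqref{eq:orthogonality} and Lemma~\ref{lem:geometric}(c),
\begin{equation}
\label{eq:vanish}
u_i(\theta_j)^2 \leq \frac{\nu}{k_i s}
\qquad \text{for all $i$ and all $j \geq 1$}.
\end{equation}
Therefore $\varphi_j(e) = 0$ for all $j \geq 1$.

For $i < e$ equation \eqref{eq:limitrecurrence} reads
$\varphi_j(i+1) = (1-\mu_j/\beta_i)\varphi_j(i)$. Thus
\begin{equation}
\label{eq:g}
\varphi_j(i) = g_{\mu_j}(i) \ \text{ for } 0 \leq i \leq e,
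\quad \text{where} \quad
g_\mu(i) = \prod_{l=0}^{i-1} \Big(1 - \frac{\mu}{\beta_l}\Big).
\end{equation}
So $\mu_j \in B = \{\beta_0, \ldots, \beta_{e-1}\}$ for $j \geq 1$.
Conversely, $\gamma_1 = \ldots = \gamma_e = 0$ shows that the diagonal
entries $1-\beta_l$ with $l < e$ are eigenvalues of $T$, and they
differ from $1 - \mu_0 = 1$. Hence $\{\mu_1, \ldots, \mu_n\} = B$. We
write
\[
\lambda = 1 - z_1 = \mu_1 = \beta_{e-1}.
\]
Since the $\beta_l$ are nonincreasing, for $\mu \in B \cup \{0\}$ and
$1 \leq i \leq e$ we have
\begin{equation}
\label{eq:support}
g_\mu(i) > 0 \ \text{ if } \mu < \beta_{i-1}, \qquad
g_\mu(i) = 0 \ \text{ otherwise}.
\end{equation}

\medskip
\noindent\emph{Step 2: We have $z_n = 0$.}
If $\beta_{n-1} > 0$, then all ratios $k_i/k_{i+1}$ are bounded. So
$\nu/k_n$ is bounded, and \eqref{eq:vanish} gives $z_n = 0$.

Let $\beta_{n-1} = 0$. Then \eqref{eq:limitarray} gives
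$\sigma_{n-1} = 1$, and so $\gamma_n = 1$ and $\alpha_n = 0$. Now both
the first and the last column of $T$ vanish. Hence $0$ is a multiple
eigenvalue of $T$, which means that $\mu_{n-1} = 1$. Put
$\varphi = \varphi_{n-1}$. We claim that
\begin{equation}
\label{eq:gap}
\varphi(1) = \ldots = \varphi(n-1) = 0.
\end{equation}
We have $\varphi(1) = 1 - \mu_{n-1} = 0$. Suppose that
$\varphi(1) = \ldots = \varphi(i) = 0$ with $1 \leq i \leq n-2$. Then
$\gamma_i \varphi(i-1) = 0$, also for $i = 1$ because $\gamma_1 = 0$.
If $\beta_i > 0$, then \eqref{eq:limitrecurrence} at $i$ gives
$\varphi(i+1) = 0$. If $\beta_i = 0$, then $\beta_{i+1} = 0$ and
$\alpha_{i+1} = 1 - \gamma_{i+1} \geq 1/m$, since
$\tau_{i+1} \leq m-1$. In this case \eqref{eq:limitrecurrence} at
$i+1$ gives $\varphi(i+1) = 0$. This proves \eqref{eq:gap}.

By \eqref{eq:orthogonality} we have $\sum_i V_i u_i(\theta_{n-1}) = 0$.
In the limit this becomes
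\begin{equation}
\label{eq:Vn}
1 + V_n \varphi(n) = 0.
\end{equation}
Next we multiply \eqref{eq:krein}, with $l = n-1$, by $V_i$ and sum
over $i$. By \eqref{eq:orthogonality} and
Lemma~\ref{lem:geometric}(c), for $s \geq m$,
\[
\sum_{i=0}^n V_i\, u_i(\theta_1) u_i(\theta_{n-1})
= q_n \frac{\nu}{f_n} \leq \frac{s+1}{s+1-m}.
\]
By \eqref{eq:gap} and \eqref{eq:Vn} the left hand side tends to
$1 + V_n z_n \varphi(n) = 1 - z_n$. The right hand side tends to $1$.
So $z_n \geq 0$, and \eqref{eq:monotone} gives $z_n = 0$.

As the $z_i$ are nonincreasing and $z_e = 0$, we now know that
$z_i = 0$ for all $i \geq e$. This proves the asserted inequality for
$j \geq e$. It remains to treat $1 \leq j < e$.

\medskip
\noindent\emph{Step 3: A consequence of the Krein conditions.}
For $0 \leq j < e$ put $y_j = 1 - z_j$ and
$t_j = 1 - \beta_j = \tau_j/m$. We show that
\begin{equation}
\label{eq:key}
(y_j - \lambda)\, t_j \leq y_j\, t_{j-1}, \qquad 1 \leq j < e.
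\end{equation}
This is clear if $\beta_{j-1} = \beta_j$, so let
$\beta_{j-1} > \beta_j$. By Step~1 there is an $l$ with
$\mu_l = \beta_j$. Passing to a subsequence on which the coefficients
in \eqref{eq:krein} converge, we find $q_0, \ldots, q_n \geq 0$ with
sum $1$ and
\begin{equation}
\label{eq:limitkrein}
z_i\, g_{\beta_j}(i) = \sum_{p=0}^n q_p\, g_{\mu_p}(i),
\qquad 0 \leq i \leq e.
\end{equation}
We evaluate this at three points, using \eqref{eq:support}.

At $i = j+1$ the left hand side vanishes. Therefore $q_p = 0$ whenever
$\mu_p < \beta_j$. Every other $\mu_p$ either equals $\beta_j$ or is
at least $\beta_{j-1}$.

At $i = j$ only the terms with $\mu_p = \beta_j$ remain, and
$g_{\beta_j}(j) > 0$. So their coefficients add up to $z_j$, and the
coefficients of the terms with $\mu_p \geq \beta_{j-1}$ add up to
$y_j$.

At $i = 1$ we have $g_\mu(1) = 1-\mu$. So \eqref{eq:limitkrein} gives
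$z_1 t_j \leq z_j t_j + y_j t_{j-1}$. This is \eqref{eq:key}, because
$z_1 - z_j = y_j - \lambda$.

\medskip
\noindent\emph{Step 4: Convexity.}
By \eqref{eq:g},
\begin{equation}
\label{eq:difference}
z_i - z_{i+1} = \frac{\lambda}{\beta_i}\, z_i, \qquad 0 \leq i < e.
\end{equation}
We first prove by induction that $t_j \leq y_j$ for $1 \leq j < e$.
For $j = 1$ we have $t_1 = 1/m \leq \beta_{e-1} = y_1$ by
\eqref{eq:beta}. Let $2 \leq j < e$. Then \eqref{eq:difference}, the
induction hypothesis and $\lambda \leq \beta_{j-1}$ give
\[
y_j - \lambda
= y_{j-1} - \frac{\lambda}{\beta_{j-1}}\,(y_{j-1} - t_{j-1})
\geq t_{j-1}.
\]
Inserting this in \eqref{eq:key} yields
$t_{j-1} t_j \leq y_j t_{j-1}$. As $t_{j-1} > 0$, the induction is
complete.

Now \eqref{eq:key} gives
$y_j(t_j - t_{j-1}) \leq \lambda t_j \leq \lambda y_j$ for
$1 \leq j < e$. Since $y_j \geq \lambda > 0$, we obtain
$\beta_{j-1} - \lambda \leq \beta_j$. By \eqref{eq:difference},
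\[
z_j - z_{j+1}
= \frac{\beta_{j-1} - \lambda}{\beta_j}\,(z_{j-1} - z_j)
\leq z_{j-1} - z_j.
\]
So the sequence $z_0, \ldots, z_n$ is convex. Since $z_0 = 1$ and
$z_n = 0$, it satisfies $z_r \leq 1 - r/n$. \qed

\subsection{Conclusion of the proof}

Suppose that Theorem~\ref{th:main} fails for some $n \geq 3$. Then
there is a sequence of graphs of diameter $n$ with $k \to \infty$,
each of which violates (a) or (b). By Theorem~\ref{th:explicit}(b)
they all satisfy $\theta_n > -(n^2+1)^{n-1}$. We pass to a subsequence
on which $u_i \to z_i$ for all $i$, and apply Theorem~\ref{th:convex}.

Since $u_n \to 0$, equation \eqref{eq:antipodal} shows that only
finitely many of the graphs are antipodal $\rho$-covers with
$2\rho \leq n$. For $1 \leq r < n$ we have
\[
\frac{C_r}{C_n} \to \frac{r^2}{n^2(1-z_r)} \leq \frac{r}{n} < 1.
\]
So from some point on $n$ is the only critical distance. By
Theorem~\ref{th:kurihara} the graphs then satisfy (b), while (a) is
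vacuous for them. This is a contradiction.

The last sentence of the theorem follows because only finitely many
graphs have diameter $n$ and valency less than $K(n)$. \qed

\section{Examples}
\label{sec:examples}

\subsection{Graphs of Diameter Three}

We prove Theorem~\ref{th:three}. The triangle inequality in the
standard representation gives $1-u_2 \leq 4(1-u_1)$, that is
$C_1 \leq C_2$. So it suffices to show $C_2 < C_3$, or equivalently
\begin{equation}
\label{eq:three}
1 - u_3 < \tfrac{9}{4}(1-u_2).
\end{equation}
This is clear if $u_2 \leq 0$. Otherwise put $t = \sqrt{u_2}$. By
\eqref{eq:product}, $u_1^2$ is a convex combination of $u_0$, $u_1$,
$u_2$, and so $t \leq u_1$. Let $x_0, x_1, x_2, x_3$ be a path with
$d(x_0,x_3) = 3$.

Suppose that $t \leq 3/5$. The Cauchy--Schwarz inequality for
$\hat{x}_0 + \hat{x}_3$ and $\hat{x}_1 + \hat{x}_2$ gives
\[
1 + u_3 \geq \frac{(u_1+t^2)^2}{1+u_1} \geq t^2(1+t),
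\]
because the middle term increases with $u_1$. Hence
\[
\tfrac{9}{4}(1-u_2) - (1-u_3) \geq \tfrac14 - \tfrac54 t^2 + t^3
= \tfrac14 (1-t)(1+t-4t^2) > 0.
\]

Suppose that $t > 3/5$. Since $b_2 > 0$, the vertex $x_0$ has a
neighbor $y$ with $d(y,x_2) = 3$. Then
\[
u_2 - u_3 \leq u_2 - 2u_3 + u_{d(y,x_3)}
= (\hat{x}_0 - \hat{y}) \cdot (\hat{x}_2 - \hat{x}_3) \leq 2(1-u_1).
\]
On the other hand $1 - u_2 \geq 1 - u_1^2 > \frac85(1-u_1)$. So
$u_2 - u_3 < \frac54(1-u_2)$, which is \eqref{eq:three}. \qed

\subsection{Bipartite and Triangle-Free Graphs}

A bipartite graph has $\theta_n = -k$. A triangle-free graph contains
the star $K_{1,k}$ as an induced subgraph, so $\theta_n \leq -\sqrt{k}$
by interlacing. Theorem~\ref{th:explicit}(b) therefore gives explicit
thresholds for both classes.

\begin{corollary}
A distance regular graph of diameter $n \geq 3$ has the properties (a)
and (b) of Theorem~\ref{th:main} if it is bipartite with
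$k \geq (n^2+1)^{n-1}$, or triangle-free with $k \geq (n^2+1)^{2n-2}$.
\end{corollary}

The Hadamard graphs, which are counterexamples to Vallentin's
conjecture for large valency \cite{cgik}, belong to case (a), with
$n = 4$ and $\rho = 2$.

\subsection{Hamming and Johnson Graphs}

For Hamming and Johnson graphs the cosine $u_r$ is an affine function
of $r$. So $C_r = r$ and $c_2(G)^2 = n$, as in \cite{vallentin}. The
Johnson graph $J(2n,n)$ is an antipodal $2$-cover of valency $n^2$,
and its only critical distance is $n$. Hence Theorem~\ref{th:main}
does need an assumption on the valency, and $K(n) > n^2$ for
$n \geq 4$. These graphs do not contradict Conjecture~\ref{conj}.

For the Hamming graphs over an alphabet of size $q$ we have
$u_r \to 1 - r/n$ as $q \to \infty$. So the last inequality of
Theorem~\ref{th:convex} is sharp. Conversely, that inequality shows
that Enflo's bound $\sqrt{n}$ for the cube holds asymptotically for
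all distance regular graphs.

\begin{corollary}
Fix $n \geq 3$ and $\eta > 0$. All but finitely many distance regular
graphs of diameter $n$ satisfy $c_2(G)^2 \geq n - \eta$.
\end{corollary}

\begin{proof}
If $\theta_1 \leq k/n^2$, then \eqref{eq:small} gives
\[
c_2(G)^2 \geq C_{n-1} \geq (n-1)^2\,\frac{n^2-1}{n^2+1}
\geq \tfrac45 (n-1)^2 > n.
\]
So in an infinite sequence of counterexamples we have
$\theta_1 > k/n^2$, and $\theta_n$ is bounded by
Theorem~\ref{th:hhl}. Along a subsequence on which the cosines
converge, Theorem~\ref{th:convex} gives $C_n \to n^2(1-z_1) \geq n$.
This contradicts $C_n \leq c_2(G)^2 < n - \eta$.
\end{proof}

\end{document}
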